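\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cF{{\mathcal F}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the occupation time large deviations for the planar voter model\\
\bigskip
Une preuve courte des grandes d\'eviations du temps d'occupation pour le mod\`ele du votant
dans le plan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start the nearest neighbour voter model on $\Z^2$ from independent opinions of mean
$\rho\in(0,1)$. Completing work of Bramson, Cox and Griffeath \cite{BCG}, Maillard and
Mountford \cite{MM} proved that the origin keeps opinion $1$ throughout $[0,t]$ at an
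exponential cost of order $\log^2(t)$, and holds it for a fraction $\alpha\in(\rho,1)$ of
that time at a cost of order $\log(t)$.

We give a short proof of both results. The two upper bounds are special cases of one
martingale inequality for a logarithmic time average. The two lower bounds follow from
Jensen's inequality, the known density of coalescing random walks and a doubling recursion.

\begin{center}
{\bf R\'esum\'e}
\end{center}

Partons d'opinions ind\'ependantes de moyenne $\rho\in(0,1)$ dans le mod\`ele du votant sur
$\Z^2$. \`A la suite de Bramson, Cox et Griffeath \cite{BCG}, Maillard et Mountford \cite{MM}
ont prouv\'e que garder l'opinion $1$ \`a l'origine sur tout $[0,t]$ a un co\^ut exponentiel
d'ordre $\log^2(t)$, contre $\log(t)$ pour une fraction $\alpha\in(\rho,1)$ du temps.

Nous en donnons une preuve courte. Les deux majorations r\'esultent d'une m\^eme
in\'egalit\'e de martingale pour une moyenne logarithmique. Les deux minorations reposent sur
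l'in\'egalit\'e de Jensen, la densit\'e des marches coalescentes et une r\'ecurrence dyadique.

\bigskip
\noindent
{\it MSC} 2020. Primary 60F10, 60K35; Secondary 60G44.\\
{\it Key words and phrases.} Voter model, large deviations, persistence, martingales.
\end{abstract}

\newpage

%%%%%%%%%%%%%% SECTION 1 %%%%%%%%%%%%%%

\section{Introduction and main results}
\label{S1}

\subsection{The voter model}
\label{S1.1}

In the voter model $(\eta_t\colon t\geq 0)$ on $\Z^2$, each site holds an opinion in
$\{0,1\}$ and, at rate $1$, copies the opinion of a uniformly chosen neighbour. Writing
$y\sim x$ for neighbours, the opinion at $x$ therefore flips at rate
\begin{equation}\label{rate}
c(x,\eta)=\frac14\sum_{y\sim x}{\bf 1}\{\eta(y)\neq\eta(x)\}.
\end{equation}
The model is due to Clifford and Sudbury \cite{CS} and to Holley and Liggett \cite{HL}. We
take the $\eta_0(x)$ to be i.i.d.\ with mean $\rho\in(0,1)$, and write $\P$ and $\E$ for the
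resulting probability and expectation. Our subject is the occupation time
\[
T_t=\int_0^t\eta_s(0)\,ds.
\]

We use the Harris construction (see Liggett \cite{L}). Each ordered pair of neighbours carries
a Poisson process $N^{x,y}$ of rate $1/4$, at whose points $x$ copies $y$. These processes are
independent of each other and of $\eta_0$. Let $\cF_t$ be generated by $\eta_0$ and the Poisson
points up to time $t$. Tracing the opinion of $x$ at time $t$ backwards gives a rate $1$ simple
random walk $(Z^{x,t}_s\colon 0\leq s\leq t)$, started at $x$, with
\begin{equation}\label{dual}
\eta_t(x)=\eta_{t-s}\big(Z^{x,t}_s\big).
\end{equation}
The family $(Z^{x,t}_s)_{x\in\Z^2}$ depends only on the Poisson points in $(t-s,t]$. Two of
these walks move independently until they meet, and together afterwards.

\subsection{Known asymptotics of the occupation time}
\label{S1.2}

Cox and Griffeath \cite{CG} proved that $T_t/t\to\rho$ almost surely on $\Z^d$ for every
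$d\geq2$. For $\alpha\in(\rho,1]$, Bramson, Cox and Griffeath \cite{BCG} then found the order
of $-\log\P(T_t\geq\alpha t)$ in the transient case: it is $\sqrt t$ for $d=3$, $t/\log(t)$
for $d=4$, and $t$ for $d\geq5$. For $d=2$ they placed it between $\log(t)$ and $\log^2(t)$.
Maillard and Mountford \cite{MM} showed that both ends of this range occur, according to
whether $\alpha<1$ or $\alpha=1$.

\subsection{Results}
\label{S1.3}

We prove the two theorems of \cite{MM}, including the bounds which that paper takes from
\cite{BCG}.

\begin{theorem}\label{Th1}
There are $C_1,C_2\in(0,\infty)$, depending only on $\rho$, such that for all large $t$
\[
e^{-C_1\log^2(t)}\leq\P(T_t=t)\leq e^{-C_2\log^2(t)}.
\]
\end{theorem}

\begin{theorem}\label{Th2}
Let $\rho<\alpha<1$. There are $C_1,C_2\in(0,\infty)$, depending only on $\rho$ and $\alpha$,
such that for all large $t$
\[
e^{-C_1\log(t)}\leq\P(T_t\geq\alpha t)\leq e^{-C_2\log(t)}.
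\]
\end{theorem}

No result of \cite{BCG} or \cite{MM} is used. Besides elementary random walk estimates, the
only input is the bound of Bramson and Griffeath \cite{BG} on the density of coalescing random
walks. It is stated in (\ref{density}) and enters only the lower bounds.

%%%%%%%%%%%%%% SECTION 2 %%%%%%%%%%%%%%

\section{Discussion}
\label{S2}

Almost all the work in \cite{MM} goes into the upper bound of Theorem \ref{Th1}. It is obtained
there from a lower tail estimate for the number of surviving dual walks. On each of about
$\log(t)$ time scales, a sequential exploration with several stopping rules produces about
$\log(t)$ walks that avoid one another and stay in an annulus.

We work forwards in time instead, and integrate $\eta_s(0)-\rho$ against $ds/(s\vee\sqrt t)$.
This weight treats all dyadic scales between $\sqrt t$ and $t$ alike. As neighbours disagree
with probability $O(1/\log(t))$, each scale contributes $O(1/\log(t))$ to the variance of the
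integral, and the total variance is bounded. On $\{T_t=t\}$, however, the integral is of order
$\log(t)$. A Gaussian tail bound therefore gives the cost $\log^2(t)$. Proposition \ref{Prop1}
provides that bound, and with a constant weight it also gives the upper bound of Theorem
\ref{Th2}.

The tools that we combine with this weight are classical. Martingales built from the random
walk kernel are a standard way to treat occupation times; see Kipnis \cite{K} for the exclusion
process and Xue \cite{X} for the voter model. Cox, Durrett and Perkins \cite{CDP} control the
quadratic variation of voter martingales through coalescence over a short time. The exponential
supermartingale below is of Freedman's type \cite{F}, and the averaging over arithmetic
progressions is Hoeffding's device for $m$-dependent sums \cite{H}.

For the lower bounds we keep the reduction by Jensen's inequality used in \cite{MM}. The first
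moment estimate that it needs, Proposition \ref{Prop2}, is in substance due to \cite{BCG} and is
quoted in \cite{MM}. We prove it by a recursion with an exponential weight in space. Related
exponential bounds for voter clusters appear in Bramson, Cox and Le Gall \cite{BCL} and in Merle
\cite{M}.

In the physics literature $\P(T_t=t)$ is called the persistence probability. Its order was
predicted by Ben-Naim, Frachebourg and Krapivsky \cite{BFK} and by Howard and Godr\`eche
\cite{HG}. Simulations of Dornic and Godr\`eche \cite{DG} suggest the same order for the weaker
requirement that $T_s\geq\alpha s$ for all $s\leq t$. Our argument confirms this as well (Remark
\ref{rem}).

%%%%%%%%%%%%%% SECTION 3 %%%%%%%%%%%%%%

\section{Proofs}
\label{S3}

\subsection{Proof of Theorem \ref{Th1}}
\label{S3.1}

Both theorems come from the next two propositions, in which the constants are absolute,
positive and finite.

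\begin{proposition}\label{Prop1}
There are $a_0$ and $K_1$ such that, for $a_0\leq a\leq t$, $0<\eps\leq1$ and $L=1+\log(t/a)$,
\begin{equation}\label{conc}
\P\bigg(\int_0^t\frac{\eta_s(0)-\rho}{s\vee a}\,ds\geq\eps L\bigg)
\leq\exp\big[1-K_1\eps^2L\log(a)\big].
\end{equation}
\end{proposition}

Let $A[r,t]=\{Z^{0,s}_s\colon r\leq s\leq t\}$ be the set of sites whose initial opinion is
held by the origin at some time in $[r,t]$.

\begin{proposition}\label{Prop2}
There is $K_2$ such that, for $1\leq r\leq t$,
\begin{equation}\label{mean}
\E\big(\#A[r,t]\big)\leq K_2\log(2t)\log(2t/r).
\end{equation}
\end{proposition}

Note that $L=\int_0^t ds/(s\vee a)$. On $\{T_t=t\}$ the integral in (\ref{conc}) is thus
$(1-\rho)L$. The choice $a=\sqrt t$, $\eps=1-\rho$ gives, for large $t$,
\[
\P(T_t=t)\leq\exp\big[1-\tfrac14K_1(1-\rho)^2\log^2(t)\big],
\]
which is the upper bound.

For the lower bound, $A[r,t]$ is independent of $\eta_0$, so (\ref{dual}) and Jensen's
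inequality give
\begin{equation}\label{jensen}
\P\big(\eta_s(0)=1\text{ for all }s\in[r,t]\big)
=\E\big(\rho^{\#A[r,t]}\big)\geq\rho^{\E(\#A[r,t])}.
\end{equation}
The map $s\mapsto Z^{0,s}_s$ changes only when the origin copies a neighbour, so
$\E(\#A[0,1])\leq2$. By (\ref{mean}), $\E(\#A[0,t])\leq2+K_2\log^2(2t)$, and (\ref{jensen})
with $r=0$ finishes the proof. \qed

\subsection{Proof of Proposition \ref{Prop1}}
\label{S3.2}

Let $p_s(\,\cdot\,)$ be the transition kernel of the rate $1$ simple random walk, and let
$\|\cdot\|$ be the norm of $\ell^2(\Z^2)$. Let $q(s)$ be the probability that the walk, started
at a neighbour of $0$, avoids $0$ up to time $s$. For an absolute constant $K\geq1$,
\begin{equation}\label{rw}
\|p_s\|^2=p_{2s}(0)\leq\frac Ks\quad(s>0),
\qquad\qquad
q(s)\leq\frac K{\log(s)}\quad(s\geq2).
\end{equation}
Both bounds follow from the local limit theorem $p_s(0)\sim1/(\pi s)$. For the second, decompose
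at the last exit from $0$ to get $1\geq\int_0^sp_u(0)q(s-u)\,du\geq q(s)\int_0^sp_u(0)\,du$.

Choose $a_0\geq4$ so that $16K\log^2(a)\leq\sqrt a$ for all $a\geq a_0$. Put
\[
f(s)=\frac1{s\vee a},\qquad
\tau=\sqrt a,\qquad
\lambda=\frac{\eps\log(a)}{128K^2},\qquad
F=\lambda\int_0^tf(s)\big(\eta_s(0)-\rho\big)\,ds.
\]
We have to bound $\P(F\geq\lambda\eps L)$.

\medskip\noindent
{\bf Step 1: the martingale.}
By (\ref{dual}), $\E(\eta_u(0)\mid\cF_s)=\sum_xp_{u-s}(x)\eta_s(x)$ for $u\geq s$. Hence the
bounded martingale $M_s=\E(F\mid\cF_s)$, $0\leq s\leq t$, is given by
\begin{equation}\label{mart}
M_s=\lambda\int_0^sf(u)\big(\eta_u(0)-\rho\big)\,du+\sum_xg_s(x)\big(\eta_s(x)-\rho\big),
\end{equation}
where $g_s(x)=\lambda\int_s^tf(u)p_{u-s}(x)\,du$. Minkowski's inequality and (\ref{rw}) yield
\[
\|g_s\|\leq\lambda\sqrt K\int_0^\infty\frac{dv}{(v\vee s\vee a)\sqrt v}
=\frac{4\lambda\sqrt K}{\sqrt{s\vee a}}.
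\]
Since $\lambda\leq\log(a)$ and $a\geq a_0$, it follows that
\begin{equation}\label{gbound}
\|g_s\|^2\leq16K\lambda^2f(s)\leq1/\tau\leq1.
\end{equation}

By (\ref{mart}), $M$ jumps only when some site $x$ flips, and it then jumps by
$\delta_s(x)=(1-2\eta_{s-}(x))g_s(x)$. It has integrable variation, because $\sum_xg_s(x)$ and
$\sum_x|\partial_sg_s(x)|$ are bounded on $[0,t]$. So $M-M_0$ is the compensated sum of these
jumps. Set
\[
Y_s=\sum_xc(x,\eta_s)\,g_s(x)^2,\qquad Q=\int_0^tY_s\,ds.
\]
By It\^o's formula for jump processes, the bounded process $W_s=\exp[M_s-\int_0^sY_u\,du]$ has
drift
\[
W_s\sum_xc(x,\eta_s)\Big(e^{\delta_s(x)}-1-\delta_s(x)-\delta_s(x)^2\Big).
\]
This is nonpositive, as $|\delta_s(x)|\leq1$ and $e^y\leq1+y+y^2$ for $|y|\leq1$. Thus $W$ is a
supermartingale. Applying the same elementary inequality to the independent centred terms of
$M_0$, we get
\begin{equation}\label{super}
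\E\big(e^{F-Q}\big)\leq\E\big(e^{M_0}\big)\leq\prod_x\big(1+g_0(x)^2\big)\leq e.
\end{equation}

\medskip\noindent
{\bf Step 2: the quadratic variation.}
Let $\tau\leq s\leq t$. Two neighbours can disagree at time $s$ only if their dual walks fail to
meet within time $\tau$. That event is independent of $\cF_{s-\tau}$ and has probability
$q(2\tau)\leq2K/\log(a)$. By (\ref{rate}), (\ref{gbound}) and the choice of $\lambda$,
\[
\E(Y_s\mid\cF_{s-\tau})\leq\frac{2K}{\log(a)}\,16K\lambda^2f(s)=\frac{\lambda\eps}4f(s).
\]
Also $0\leq\tau Y_u\leq1$ for all $u\in[0,t]$, by (\ref{gbound}). Since $e^y\leq1+2y$ on $[0,1]$
and $f$ is nonincreasing,
\begin{equation}\label{onestep}
\E\big(e^{\tau Y_s}\mid\cF_{s-\tau}\big)
\leq1+\frac{\lambda\eps}2\,\tau f(s)
\leq\exp\bigg[\frac{\lambda\eps}2\int_{s-\tau}^sf(u)\,du\bigg].
\end{equation}
For $r\in[0,\tau)$ let $Q_r=\sum_k\tau Y_{r+k\tau}$, the sum being over the integers $k\geq0$
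with $r+k\tau\leq t$. Apply (\ref{onestep}) to the terms with $k\geq1$, starting from the last
one, and bound the term $k=0$ by $1$. This gives $\E(e^{Q_r})\leq e^{1+\lambda\eps L/2}$. Now
$Q=\tau^{-1}\int_0^\tau Q_r\,dr$, so by convexity
\begin{equation}\label{Qbound}
\E\big(e^Q\big)\leq e^{1+\lambda\eps L/2}.
\end{equation}

\medskip\noindent
{\bf Step 3: conclusion.}
By the Markov and Cauchy--Schwarz inequalities, (\ref{super}) and (\ref{Qbound}),
\[
\P(F\geq\lambda\eps L)
\leq e^{-\lambda\eps L/2}\,\E\big(e^{F/2}\big)
\leq e^{-\lambda\eps L/2}\sqrt{\E(e^{F-Q})\,\E(e^Q)}
\leq e^{1-\lambda\eps L/4}.
\]
This is (\ref{conc}) with $K_1=1/(512K^2)$. \qed

\subsection{Proof of Proposition \ref{Prop2}}
\label{S3.3}

Bramson and Griffeath \cite{BG} proved that coalescing simple random walks started from every
site of $\Z^2$ have density asymptotic to $\log(t)/(\pi t)$ at time $t$. So, after enlarging $K$,
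\begin{equation}\label{density}
\P\big(Z^{y,t}_t=x\text{ for some }y\in\Z^2\big)\leq\frac{K\log(2t)}t
\qquad(t\geq1,\ x\in\Z^2).
\end{equation}
The two coordinates of the walk at time $h$ are independent, each with moment generating
function $\theta\mapsto\exp[h(\cosh\theta-1)/2]$. We may therefore also assume that
\begin{equation}\label{expmom}
\sum_xp_h(x)\,e^{|x|/\sqrt t}\leq K\qquad(t\geq1,\ 0\leq h\leq2t).
\end{equation}
For $t\geq1$ define
\[
w(t)=\E\bigg(\sum_{x\in A[t,2t]}e^{|x|/\sqrt t}\bigg).
\]
We claim that, for an absolute constant $K_3$,
\begin{equation}\label{rec}
w(1)<\infty\qquad\text{and}\qquad w(2t)\leq\tfrac12w(t)+K_3\log(4t).
\end{equation}
By induction, this gives $\E(\#A[2^k,2^{k+1}])\leq w(2^k)\leq w(1)+2K_3\log(2^{k+1})$. The
interval $[r,t]$ is covered by at most $2+\log_2(t/r)$ intervals $[2^k,2^{k+1}]$ with
$1\leq2^k\leq t$, so (\ref{mean}) follows. It remains to prove (\ref{rec}).

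Each $x\in A[1,2]$ is the end of a chain $0=x_0\sim x_1\sim\dots\sim x_n=x$ with times
$2\geq s_1>\dots>s_n>0$ and $s_i\in N^{x_{i-1},x_i}$. Here $|x|\leq n$, and the mean number of
such chains of length $n$ is $2^n/n!$. Hence $w(1)\leq\sum_{n\geq0}(2e)^n/n!<\infty$.

For the recursion, let $h\in\{t,2t\}$ and stop at time $h$ the dual walks that leave the origin
during $[h+t,h+2t]$. Their positions form the set
\[
B_h=\big\{Z^{0,s}_{s-h}\colon h+t\leq s\leq h+2t\big\}.
\]
It has the law of $A[t,2t]$ and is independent of $\cF_h$. Moreover
$A[h+t,h+2t]=\{Z^{y,h}_h\colon y\in B_h\}$. The two choices of $h$ cover $[2t,4t]$, so the
triangle inequality and (\ref{expmom}) give
\begin{equation}\label{double}
\E\bigg(\sum_{x\in A[2t,4t]}e^{|x|/\sqrt t}\bigg)\leq2K\,w(t).
\end{equation}
Define $R$ by $e^{(\sqrt2-1)R}=4K$, and split the sum defining $w(2t)$ at $|x|=R\sqrt{2t}$.
\begin{itemize}
\item[(i)] If $|x|>R\sqrt{2t}$, then $e^{|x|/\sqrt{2t}}\leq e^{|x|/\sqrt t}/(4K)$. By
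(\ref{double}), these sites contribute at most $w(t)/2$.
\item[(ii)] There are at most $2t(2R+1)^2$ other sites, each of weight at most $e^R$. Since
$A[2t,4t]\subset\{Z^{y,2t}_{2t}\colon y\in\Z^2\}$, (\ref{density}) shows that they contribute at
most $Ke^R(2R+1)^2\log(4t)$.
\end{itemize}
Adding the two contributions proves (\ref{rec}). \qed

\subsection{Proof of Theorem \ref{Th2}}
\label{S3.4}

Take $a=t$ and $\eps=\alpha-\rho$ in Proposition \ref{Prop1}. Then $L=1$ and the integral in
(\ref{conc}) is $T_t/t-\rho$, so for $t\geq a_0$
\[
\P(T_t\geq\alpha t)\leq\exp\big[1-K_1(\alpha-\rho)^2\log(t)\big].
\]
In the other direction, $T_t\geq\alpha t$ whenever the origin holds opinion $1$ throughout
$[(1-\alpha)t,t]$. For $(1-\alpha)t\geq1$, (\ref{jensen}) and Proposition \ref{Prop2} give
\[
\P(T_t\geq\alpha t)\geq\rho^{K_2\log(2t)\log(2/(1-\alpha))}.
\]
These are the required bounds. \qed

\begin{remark}\label{rem}
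Let $\alpha\in(\rho,1]$. If $T_s\geq\alpha s$ for all $s\leq t$, then integration by parts gives
\[
\int_0^t\frac{\eta_s(0)}{s\vee a}\,ds=\frac{T_t}t+\int_a^t\frac{T_s}{s^2}\,ds\geq\alpha L.
\]
Theorem \ref{Th1} and Proposition \ref{Prop1} with $a=\sqrt t$ therefore show that, for large $t$,
\[
e^{-C_1\log^2(t)}
\leq\P\big(T_s\geq\alpha s\text{ for all }s\leq t\big)
\leq\exp\big[1-\tfrac14K_1(\alpha-\rho)^2\log^2(t)\big].
\]
This is the order suggested in \cite{DG}.
\end{remark}

%%%%%%%%%%%%%% REFERENCES %%%%%%%%%%%%%%

\end{document}
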